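\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}
\title{The Birkhoff conjecture in the Lorentz plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth oval in the Lorentz plane is an ellipse if its billiard has, near the boundary, a $C^2$ first integral independent of the energy. The billiard map near each of the four non-singular arcs of an oval extends through the singular points to a smooth twist map. We show that invariant curves of these four maps force the oval to be real analytic. The integral then forces its Taylor series at a singular point to be that of a conic.
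\end{abstract}

\tableofcontents

\section{Introduction}

The billiard in a Euclidean ellipse is integrable, and the Birkhoff conjecture \cite{Po} says that no other oval has this property. Khesin and Tabachnikov \cite{KT} defined billiards in pseudo-Euclidean spaces and showed that ellipsoids remain integrable there. We prove the converse in dimension two: {\it a $C^\infty$ oval in the Lorentz plane whose billiard has, near the boundary, a $C^2$ first integral independent of the energy is an ellipse} (Theorem \ref{main}). The oval is not assumed to be analytic, symmetric, or close to an ellipse. The integral is not assumed to be polynomial, or even homogeneous, in the velocity.

A Lorentz oval differs from a Euclidean one in having four singular points, where the tangent is light-like and the reflection is undefined. A trajectory gliding along the boundary cannot get past such a point: it turns around and glides back. In Section \ref{twist} we find coordinates in which this round trip is one revolution of a smooth twist map. Thus an oval carries four twist maps, one for each arc between singular points. As a by-product, every oval has infinitely many space-like and time-like periodic trajectories, see Remark \ref{periodic}.

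In Section \ref{ana} we prove that {\it if these four maps are foliated by invariant curves near the boundary, then the oval is real analytic} (Theorem \ref{analytic}). No smoothness of the foliation is needed, and only the rotation numbers $1/q$ are used. A gliding trajectory overshoots the ends of its arc, so the four arcs have to be treated together.

In Section \ref{corner} a singular point becomes the source of rigidity. All invariant curves pass through its tangent line, and a $C^2$ integral imposes a quadratic relation on their jets there. We show that this one relation determines the whole Taylor series of the oval from its osculating conic.

In the Euclidean plane, the conjecture was proved for totally integrable tables \cite{Bi}, near ellipses \cite{ADK,KS}, for centrally symmetric tables with sufficiently many caustics \cite{BM2}, and for polynomial integrals \cite{BM1,Gl1}. The recent preprints \cite{OA1,OA2} prove it assuming only a continuous foliation near the boundary. These real Euclidean results do not apply to Lorentz ovals. For the latter, integrals polynomial in the velocity are covered by Glutsyuk's classification of rationally integrable projective billiards \cite{Gl2}. Ellipses are characterized in \cite{GKT} by their light-like trajectories in all Lorentz metrics at once, and Fierobe \cite{Fi} showed that in dimension at least three only quadrics have pseudo-Euclidean caustics.

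We borrow several ideas. Our generating function is a Lorentz form of the one of Bialy and Mironov \cite{BM1,BM2}. Testing the $q$-th harmonic in the Lazutkin parameter \cite{La} by $q$-periodic orbits is the method of \cite{ADK}. The discovery that such tests force analyticity is due to \cite{OA1}, from which we also take the encoding of the table by a logarithm of the curvature and the use of chains with fixed ends. We replace the Newton scheme of \cite{OA1} by an a priori estimate that can be carried across the singular points. Section \ref{corner} takes the place of the complex continuation in \cite{OA1}. It needs the integral, and we do not prove that a continuous foliation alone characterizes ellipses, see Problem \ref{prob}.

Throughout, an {\it oval} is a closed convex $C^\infty$ curve $\gamma$ with nowhere vanishing Euclidean curvature, and $\Omega$ is the closed region that it bounds.

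\section{The billiard map near the boundary} \label{twist}

\subsection{Integrable ovals}

Let the metric be $dx\,dy$, so that the energy of a vector $v=(v_1,v_2)$ is $H=v_1v_2$. At a point where the tangent to $\gamma$ has slope $u\ne0,\infty$, the billiard reflection is
\begin{equation} \label{refl}
(v_1,v_2)\mapsto (v_2/u,\ uv_1).
\end{equation}
The four points with $u=0,\infty$ are the {\it singular} ones.

Let ${\cal T}$ be the set of all non-zero tangent vectors $(z,v)$ to $\gamma$. Let ${\cal U}$ be a neighborhood of ${\cal T}$ in $\Omega\times(\R^2\setminus0)$, invariant under positive dilations of $v$. A {\it first integral} is a function $F$ on ${\cal U}$ that satisfies $v\cdot\partial_zF=0$ and takes equal values on vectors of ${\cal U}$ related by (\ref{refl}). We call $\gamma$ {\it integrable} if, for some ${\cal U}$, it has a first integral of class $C^2$ with $dF\wedge dH\neq0$ on ${\cal T}$.

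\begin{theorem} \label{main}
An oval in the Lorentz plane is integrable if and only if it is an ellipse.
\end{theorem}

\begin{example} \label{ell}
{\rm The ``if'' part is known \cite{KT}; we recall it in the form needed later. The tangents $y=mx+c$ to an ellipse satisfy a quadratic equation $\Phi(m,c)=0$. On the pencil of lines through a point of the ellipse, $\Phi$ is proportional to $(m-u)^2$. The reflection sends $m$ to $u^2/m$, and so it preserves $\Phi/m$. Hence $F=H\Phi/m=v_1^2\Phi$ is an integral. It is a quadratic form in $v_1,v_2$ and the moment $yv_1-xv_2$. Its derivative with respect to the moment is non-zero on ${\cal T}$, because there are two distinct tangents in each direction.}
\end{example}

\subsection{Passing through the singular points}

The singular points cut $\gamma$ into four arcs. The maps $x\mapsto-x$ and $y\mapsto-y$ preserve the law (\ref{refl}) and bring any arc to the lower right position. All constructions below are made for each of the four arcs in this position.

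Put the origin at the intersection of the tangents at the ends of the arc. Let $h(\xi)$ be the maximum on $\Omega$ of the linear function $\frac12(1-\xi)x-\frac12(1+\xi)y$, attained at the point $\gamma(\xi)$. The slope at this point is $u=(1-\xi)/(1+\xi)$, the arc is $|\xi|\le1$, and
$$
h(\pm1)=0,\qquad r(\xi):=h''(\xi)>0 .
$$
The values of $\xi$ just beyond $\pm1$ belong to a neighboring arc. If $r^*$ is the function $r$ of that arc then, by homogeneity of the support function,
\begin{equation} \label{glue}
r(\xi)=|\xi|^{-3}\,r^*(1/\xi)
\end{equation}
near the common end.

An oriented space-like line has a unit vector $(1/a,a)$. Its coordinates will be $\alpha\in\R/2\pi\Z$ and $p\in\R$, where
$$
a=\tan\frac{\alpha}{2},\qquad p=\frac{xa-y/a}{\sin\alpha},
$$
and $(x,y)$ is any point of the line. The values $\alpha=0,\pi$ are missing, and the next proposition fills them in. For close $\alpha$ and $\beta$, set
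\begin{equation} \label{gen}
\psi=\frac{\alpha+\beta}2,\quad \delta=\frac{\beta-\alpha}2,\quad \xi=\frac{\cos\psi}{\cos\delta},\qquad
S(\alpha,\beta)=\frac{4h(\xi)}{1-\xi^2}\,\tan\delta .
\end{equation}

\begin{proposition} \label{tw}
The function $S$ is smooth near the diagonal, and
\begin{equation} \label{s12}
S_{12}=r(\xi)\,\frac{\sin\delta}{\cos^3\delta}.
\end{equation}
For small $\delta>0$, the formulas $p=-S_1$, $p'=S_2$ define an area preserving twist map $T(\alpha,p)=(\beta,p')$ on a thin collar of the circle $p=-S_1(\alpha,\alpha)$ of tangents to the arc. The orbits of $T$ that avoid $\alpha=0,\pi$ are billiard trajectories, with impacts at the points $\gamma(\xi)$.
\end{proposition}

\proof Smoothness follows from $h(\pm1)=0$. Let $b=\tan(\beta/2)$. By (\ref{refl}), the vector $(1/a,a)$ reflects to $(1/b,b)$ where $u=ab$, that is, at the point $(x,y)=\gamma(\xi)$ with $\xi$ as in (\ref{gen}). One has
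$$
ux-y=(1+u)h,\qquad \frac{b-a}{1+u}=\tan\delta,\qquad \frac{(1+u)^2}{u}=\frac{4}{1-\xi^2},
$$
and therefore
$$
S=(b-a)\,\frac{ux-y}{u}=x(b-a)+y\left(\frac1b-\frac1a\right).
$$
The last expression is stationary when the point moves along $\gamma$. Hence $S_a=-x+y/a^2$ and $S_b=x-y/b^2$. Since $da/d\alpha=a/\sin\alpha$, these are the equations $p=-S_1$, $p'=S_2$. Next,
$$
S_{ab}=(b-a)\frac{d^2}{du^2}\bigl((1+u)h\bigr)=\frac{4(b-a)r}{(1+u)^3},
$$
and $(1+a^2)(1+b^2)=(1+u)^2/\cos^2\delta$ gives (\ref{s12}).

Finally, $\xi$ is symmetric in $\alpha,\beta$, and $\partial\xi/\partial\beta=-\sin\alpha/(2\cos^2\delta)$. So, from one end of a chord to the other, $\xi$ decreases if $a>0$ and increases if $a<0$. Thus each chord is traversed in the direction of its vector $(1/a,a)$.
\proofend

When an orbit steps over $\alpha=0$ or $\pi$, it has one impact with $|\xi|>1$, on the neighboring arc. This is the impact that turns it around.

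Call an arc {\it rationally integrable} if, for every sufficiently large $q$, each value of $\alpha$ occurs on a $q$-periodic orbit of $T$ with rotation number $1/q$.

\begin{theorem} \label{analytic}
If all four arcs are rationally integrable, then the oval is real analytic. In particular, this is so if, for each arc, a collar of the boundary circle is foliated by continuous $T$-invariant graphs $p=p(\alpha)$.
\end{theorem}

\subsection{The Lazutkin parameter and chains}

Define the Lazutkin parameter $\theta$ by $\alpha=\phi(\theta)$, where $\phi(0)=0$, $\phi(2\pi)=2\pi$, and $r(\cos\phi)\,\phi'^3$ is a constant, denoted by $2\kappa$. The function $U(\theta)=\log r(\cos\phi(\theta))$ is smooth, even and $2\pi$-periodic. Conversely, any such function defines $\phi$ and $r$ by
\begin{equation} \label{fromU}
\phi(\theta)=2\pi\,\frac{\int_0^\theta e^{-U/3}}{\int_0^{2\pi}e^{-U/3}},\qquad r(\cos\phi(\theta))=e^{U(\theta)} .
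\end{equation}

We shall apply (\ref{fromU}) to trigonometric polynomials in thin strips. Say that a real even periodic $U$ is {\it tame} in the strip $|\im\theta|\le s$ if it is holomorphic there and its derivatives of orders $0,\dots,12$ are bounded by a constant $B$. Here $s$ is small in terms of $B$, and for $s=0$ holomorphy is not required. The following facts hold with constants depending only on $B$.

The derivative $\phi'$ is bounded and its real part is bounded away from zero. So $\phi$ is univalent, and $|\im\phi(\theta)|$ is comparable to $|\im\theta|$. An even periodic function in the strip is a function of $X=\cos\theta$ in a solid ellipse ${\cal E}_s$, and each differentiation in $X$ costs at most two derivatives in $\theta$, uniformly in $s$. Define $\Xi$ by $\Xi(\cos\theta)=\cos\phi(\theta)$. The real part of $\Xi'=\phi'\sin\phi/\sin\theta$ is bounded away from zero, so $\Xi$ is univalent. Thus $\Xi^{-1}$ and $r$ are holomorphic in $\Xi({\cal E}_s)$, with bounded derivatives up to order $5$. If $|\im\theta|\le s-d$, then ${\cal E}_s$ contains the disc of radius $d^2/2$ about $\cos\theta$. Consequently,
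\begin{equation} \label{disc}
\Xi({\cal E}_s)\ \mbox{ contains a disc of radius } {\rm const}\cdot d^2 \mbox{ about } \cos\phi(\theta).
\end{equation}

The dynamics depends only on $r$. Indeed, let
$$
D(\alpha,\beta)=\iint_{\alpha\le\alpha'\le\beta'\le\beta}S_{12}(\alpha',\beta')\,d\alpha'd\beta' ,
$$
which is linear in $r$ by (\ref{s12}). The sum $S+D$ has zero mixed derivative and vanishes on the diagonal, so it has the form $f(\beta)-f(\alpha)$ with $f'$ periodic. Hence the orbit segments of $T$ are the critical points of the {\it action} $\sum D(\alpha_j,\alpha_{j+1})$ with fixed ends. A critical sequence $\alpha_0,\dots,\alpha_q=\alpha_0+2\pi$ with small positive steps will be called a {\it $q$-chain}. Set $\omega=2\pi/q$ and write $\alpha_j=\phi(\theta_j)$, where
$$
\theta_j=\theta_0+j\omega+w_j,\qquad w_0=w_q=0 .
$$
We use the norm $\|w\|=\max|w_j|+q\max|w_{j+1}-w_j|$.

\begin{lemma} \label{chain}
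Let $q$ be large.\\
1) Every real $\theta_0$ starts a unique $q$-chain. The vector $w$, and each of its derivatives in $\theta_0$, has norm $O(\omega^2)$.\\
2) On the real ball $\|w\|\le1$, the eigenvalues of the Hessian of the action are at least ${\rm const}\cdot q^{-3}$.\\
3) Let $r$ be defined by a function $U$ that is tame in a strip of width $s$. Then there is a family of chains, holomorphic for $|\im\theta_0|\le s-C\omega$ and real for real $\theta_0$, with $w$ periodic in $\theta_0$ and $\|w\|+\|\partial w/\partial\theta_0\|\le C\omega^2$. Here $C$ and the lower bound for $q$ depend only on $B$.
\end{lemma}

\proof Let $K(\theta,\theta')=S_{12}(\phi(\theta),\phi(\theta'))\,\phi'(\theta)\phi'(\theta')$. The quotient $K/(\theta'-\theta)$ is symmetric and equals the constant $\kappa$ on the diagonal. Therefore
\begin{equation} \label{K}
K(\theta,\theta+t)=\kappa\,\bigl(t+t^3g(\theta,t)\bigr).
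\end{equation}
The condition of criticality at $\theta_j$ is $\int_{\theta_{j-1}}^{\theta_{j+1}}K(\theta_j,\theta)\,d\theta=0$. With $t_j=\theta_{j+1}-\theta_j$ and $g(\theta,t)=g(\theta,0)+tg_1(\theta,t)$, it reads
\begin{equation} \label{EL}
t_j-t_{j-1}=-\frac{\int_{-t_{j-1}}^{t_j}t^4g_1(\theta_j,t)\,dt}
{(t_j+t_{j-1})\left(\frac12+\frac14 g(\theta_j,0)(t_j^2+t_{j-1}^2)\right)} .
\end{equation}
The left side is $w_{j+1}-2w_j+w_{j-1}$. On the ball $\|w\|\le1$, the right side and its derivatives of each order in $(\theta_0,w)$ are $O(\omega^4)$. The inverse of the second difference, with zero boundary values, has norm at most $2q^2$ from the maximum norm to $\|\cdot\|$. Thus (\ref{EL}) is the fixed point equation of a map that is $O(\omega^2)$ with all its derivatives. This gives existence, uniqueness in the ball, and the bounds in 1).

Any chain has a step that is at most $\omega$. Starting from this step, (\ref{EL}) shows that all steps are at most $2\omega$ and differ from each other by $O(q\omega^4)$. So every chain lies in the ball.

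For 3), use the same contraction on the complex ball $\|w\|\le\omega$. The function $r$ is evaluated only in the discs (\ref{disc}), and $g$ has two bounded derivatives, which suffices.

By (\ref{K}), one term of the action equals $\kappa t^3/6+t^5G(\theta,t)$ with $G$ smooth. Its second differential along a variation $\eta$ is
$$
\kappa t_j(\eta_{j+1}-\eta_j)^2+O\bigl(\omega^3(\eta_{j+1}-\eta_j)^2+\omega^5\eta_j^2\bigr).
$$
Since $\sum\eta_j^2\le q^2\sum(\eta_{j+1}-\eta_j)^2$, claim 2) follows.
\proofend

Let $W(\theta_0)$ be the action of the chain. Then $dW=(p_0-p_q)\,d\alpha_0$. So an arc is rationally integrable exactly when, for large $q$, all $q$-chains close up, that is, $W$ is constant. In this case their initial points $(\alpha_0,p_0)$ form a smooth invariant graph $\Gamma_q$ of periodic points. A chain that lies on an invariant graph must close up, so the second assertion of Theorem \ref{analytic} follows from the first.

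\begin{lemma} \label{rat}
The four arcs of an integrable oval are rationally integrable.
\end{lemma}

\proof The restriction of $F$ to unit vectors is a $T$-invariant function on a thin collar, away from $\alpha=0,\pi$. It is $C^1$ up to the boundary circle. The map $T$ shifts by $2\delta$ a point at distance $O(\delta^2)$ from this circle, so $F$ has zero derivative along the circle. Since $dF\wedge dH\ne0$, we get $\partial F/\partial p\neq0$ near the boundary for $\alpha$ in a fixed interval about $\pi/2$.

Let $\alpha_0$ lie in this interval and let $q$ be large. Each $\alpha_j$ is strictly increasing in $\alpha_0$, so all but finitely many of these chains avoid $\pi\Z$. For them $F(\alpha_0,p_0)=F(\alpha_0,p_q)$, whence $p_0=p_q$. By continuity, the remaining chains close up too. The interval is longer than one step, and so these periodic orbits pass through every value of $\alpha$.
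\proofend

\begin{remark} \label{periodic}
{\rm For an arbitrary oval, consider $\theta_j=(j-\frac12)\omega+w_j$ with $w_{j+q}=w_j$ and $w_{1-j}=-w_j$. Equation (\ref{EL}) respects this symmetry, and the same contraction gives a periodic orbit. If $q$ is even, the orbit avoids $\pi\Z$. Thus, for every large even $q$, an oval has at least two space-like and two time-like $q$-periodic trajectories that miss the singular points. This is a partial answer to the question in \cite[Section 3.4]{KT} about analogs of Birkhoff's theorem.}
\end{remark}

\section{Analyticity of the oval} \label{ana}

\subsection{The main estimate}

Assume that the four arcs are rationally integrable. For each of them, write $U=\sum_{k\ge0}c_k\cos k\theta$. We shall prove that $c_k$ decays exponentially. As this is not known in advance, we use weights of polynomial growth that approximate an exponential.

For even $N>0$, let $\exp_N(t)=e^t$ for $0\le t\le N$ and $\exp_N(t)=(et/N)^N$ for $t\ge N$. For even $m\ge112$ and $0\le\sigma\le1/2$, set
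$$
\rho(k)=k^m\exp_N(\sigma k),\qquad k\ge1 .
$$
The function $\rho(k)/k^m$ is non-decreasing. The function $t^{-1}\log\exp_N(t)$ is non-increasing, and so is $k^{-1}\log\rho(k)$ for $k\ge3$. Moreover, for each $q$ there is an even $M$, with $m\le M\le m+\sigma q$, such that
\begin{equation} \label{power}
\rho(k)\ge e^{-2}\rho(q)\,(k/q)^M\quad\mbox{for all } k .
\end{equation}
Indeed, take $M=m+n$ with $n=\min(N,2\lfloor\sigma q/2\rfloor)$. Then $\exp_N(t)\ge(et/n)^n$ for all $t$, and at $t=\sigma q$ the two sides differ by a factor of at most $e^2$. (For $n=0$ the right side is $1$.)

Let $A=A(\sigma,N)$ be the supremum of $1$ and of the numbers $\rho(k)|c_k|$, over $k\ge1$ and over the four arcs. Since $U$ is smooth, $A$ is finite and continuous in $\sigma$. The number $A_0=A(0,N)$ does not depend on $N$.

\begin{proposition} \label{est}
There exist $m$, $q_0$ and $\sigma_0>0$, independent of $N$, with the following property: if $\sigma\le\sigma_0$ and $A\le3A_0$, then $\rho(q)|c_q|\le A/2$ for all $q\ge q_0$ and all four arcs.
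\end{proposition}

Theorem \ref{analytic} follows at once. Decrease $\sigma_0$ so that $e^{\sigma_0q_0}\le2$. Then, for $\sigma\le\sigma_0$, the inequality $A\le3A_0$ implies $A\le2A_0$. By continuity, $A(\sigma_0,N)\le2A_0$ for all $N$, and hence $|c_k|\le2A_0e^{-\sigma_0k}$. So $U$ is analytic, and $r|_{[-1,1]}$ extends holomorphically to a neighborhood of $[-1,1]$. Thus each closed arc is analytic. The oval is $C^\infty$, so the Taylor series of neighboring arcs agree at their common end, and the oval is analytic.

The rest of this section proves the proposition. We assume $A\le3A_0$. {\it The constants $C$, $C_i$ and those in $O(\cdot)$ depend only on the oval, and not on $m$.} The thresholds $q_0$ and $\sigma_0$ may depend on $m$. By $o(1)$ we mean a quantity that tends to zero as $q\to\infty$ with $m$ fixed, uniformly in $\sigma$ and $N$. A quantity of size $o(1)/\rho(q)$ is called {\it negligible}. Since $\rho(2q/3)^2\ge(2/3)^{2m}q^m\rho(q)$,
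\begin{equation} \label{negl}
q^{10}A^2/\rho(2q/3)^2\quad\mbox{is negligible}.
\end{equation}

\subsection{Truncated tables}

For real $k\ge1$, let $U_k=\sum_{j<k}c_j\cos j\theta$, and define $r_k$ from $U_k$ by (\ref{fromU}). Let $\eps(k)$ be the largest of the four sums $\sum_{j\ge k}|c_j|$. Fix the constant of tameness $B$ to be the largest of the four numbers $1+2\sum(1+j)^{12}|c_j|$. By dominated convergence, for any fixed $C_1$ and all large $k$, both $U_k$ and $U_{2k}$ are tame in the strip of width $C_1/k$.

A tilde will mark the objects built from $\tilde U=U_{2q/3}$. This truncation is tame in a much wider strip.

\begin{lemma} \label{wide}
For large $q$ and small $\sigma$, the function $\tilde U$ is tame in the strip of width
$$
s=\frac{\log\rho(q)}{q}+\frac m4\cdot\frac{\log q}{q}.
$$
\end{lemma}

\proof If $3\le k<2q/3$ and $q$ is large, then $(k/q)\log q\le0.7\log k$. Hence
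$$
sk\le\frac{5m}4\cdot\frac kq\log q+\log\exp_N(\sigma k)\le\log\rho(k)-\frac m8\log k .
$$
So $k^{12}e^{sk}|c_k|\le Ak^{-2}$, and the terms with $k>3A_0+3$ contribute at most $1$ to each derivative. For the other terms $e^{sk}\le2$, because $s\le\sigma+o(1)$.
\proofend

Next we compute how $r$ depends on $U$.

\begin{lemma} \label{lin}
Let $U^0$ and $U^1=U^0+Z$ be tame in a strip, and let $\phi^i,r^i$ be given by (\ref{fromU}). Then, in a strip narrower by a constant factor, the function $(r^1/r^0-1)(\cos\phi^0(\theta))$ is $O(\sup|Z|)$. It equals ${\cal L}Z+O(\|Z\|_{C^1}^2)$, where
$$
{\cal L}Z=Z+\frac{(U^0)'}{3(\phi^0)'}\int_0^\theta(Z-\langle Z\rangle)\,d\phi^0,\qquad
\langle Z\rangle=\frac1{2\pi}\int_0^{2\pi}Z\,d\phi^0 .
$$
\end{lemma}

\proof One has $(\phi^1)'=(\phi^0)'e^{-Z/3}/\langle e^{-Z/3}\rangle$. Hence $\chi=(\phi^1)^{-1}\circ\phi^0$ satisfies
$$
\chi(\theta)-\theta=\frac1{3(\phi^0)'}\int_0^\theta(Z-\langle Z\rangle)\,d\phi^0+O(\sup|Z|^2).
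$$
It remains to note that the logarithm of $r^1/r^0$ at the point $\cos\phi^0(\theta)$ is $Z(\chi(\theta))+U^0(\chi(\theta))-U^0(\theta)$.
\proofend

From now on ${\cal L}$ refers to $U^0=\tilde U$. Let $Q_k(\cos\theta)=\cos k\theta$ be the Chebyshev polynomial. Integration by parts shows that, in the whole strip of Lemma \ref{wide},
\begin{equation} \label{Y}
{\cal L}\cos k\theta=(Q_k+Y_k)(\cos\theta),\qquad |Y_k(\cos\theta)|\le\frac Ck\,e^{k|\im\theta|},
\end{equation}
with $Y_k$ holomorphic in ${\cal E}_s$.

\subsection{Beyond the ends of an arc}

A $q$-chain involves the values of $r$ at distance of order $q^{-2}$ outside $[-1,1]$. These values are not encoded in $U$. Nevertheless, $r_q$ approximates them as well as it approximates the values inside. This is where the four arcs interact.

\begin{lemma} \label{beyond}
Fix $C_0$. For large real $q$ and real $|\xi|\le1+C_0/q^2$, one has
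$$
|r(\xi)-r_q(\xi)|\le\left(\frac Cm+o(1)\right)\frac{Aq}{\rho(q)} .
$$
\end{lemma}

\proof Take $M$ from (\ref{power}); for large $q$ we have $M\le q$. Summing (\ref{power}) gives
\begin{equation} \label{tail}
\eps(k)\le\frac{CA}{\rho(q)}\left(\frac qk\right)^{M}\cdot
\begin{cases} k/M,& k\ge q,\\ k,& k<q.\end{cases}
\end{equation}
On $[-1,1]$, Lemma \ref{lin} gives $|r-r_q|\le C\eps(q)$, which suffices.

Consider the end $\xi=1$; the other end is treated in the same way. Let $r_k^*$ be the truncations for the neighboring arc, and set
$$
\mu_k(\xi)=r_k(\xi)-\xi^{-3}r_k^*(1/\xi).
$$
By (\ref{glue}) and the preceding estimate for the neighbor, it is enough to bound $\mu_q$ for $|\xi-1|\le C_0/q^2$.

We use two facts. First, by (\ref{disc}) and Lemma \ref{lin}, for all $k$ greater than a constant, $\mu_k$ and $\mu_{2k}$ are holomorphic in the disc $|\xi-1|\le4C_0/k^2$ and satisfy there
$$
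|\mu_k|\le C,\qquad |\mu_{2k}-\mu_k|\le C\eps(k).
$$
Second, each Taylor coefficient of $\mu_k$ at $\xi=1$ tends to zero as $k\to\infty$. This holds because $U_k\to U$ in $C^\infty$ on both arcs, and $r$ is $C^\infty$ across $\xi=1$.

Let $J$ denote the Taylor polynomial of degree $M/2-1$ at $\xi=1$. We estimate $J\mu_q$ through the finer truncations and $\mu_q-J\mu_q$ through the coarser ones. By the second fact, $J\mu_q=-\sum J(\mu_{2k}-\mu_k)$, summed over $k=2^iq$, $i\ge0$. The Cauchy inequalities and (\ref{tail}) give
$$
|J\mu_q|\le C\sum_{i\ge0}\eps(2^iq)\sum_{l<M/2}4^{(i-1)l}
\le C\sum_{i\ge0}\eps(2^iq)\,2^{i(M-2)}\le\frac{CAq}{M\rho(q)} .
$$

Next write $\mu_q=\mu_{k_*}+\sum(\mu_{2k}-\mu_k)$, summed over $k=q/2,q/4,\dots,k_*$. Here $k_*$ is the last term of this progression to which the first fact applies, so it is bounded by a constant. The Cauchy inequalities, (\ref{power}) and (\ref{tail}) now give
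$$
|\mu_q-J\mu_q|\le C\left(\frac{k_*}{2q}\right)^M+C\sum_k\eps(k)\left(\frac k{2q}\right)^M
\le\frac{C\rho(k_*)}{\rho(q)}+\frac{CAq}{2^M\rho(q)} .
$$
For fixed $m$, the number $\rho(k_*)$ is bounded. Since $M\ge m$, the lemma follows.
\proofend

\subsection{The $q$-th harmonic of the action}

Take the $q$-chain of the truncated table $\tilde r$ that starts at $\alpha_0=\tilde\phi(\theta)$, and let $\tilde W(\theta)$ be its action. The action of the same sequence for the true table is $\tilde W+L$, where $L(\theta)$ is obtained by replacing $r$ with $r-\tilde r$ in the definition of the action.

\begin{lemma} \label{harm}
The quantity $q^2\int_0^{2\pi}L(\theta)e^{-iq\theta}d\theta$ is negligible.
\end{lemma}

\proof The sequence involves only $|\xi|\le1+C_0/q^2$. On this interval, Lemma \ref{beyond} with $2q/3$ in place of $q$ gives $|r-\tilde r|\le\eta:=CAq/\rho(2q/3)$. So each partial derivative of the true action at this sequence is $O(\eta)$. In the true Lazutkin parameter the sequence lies in the ball $\|w\|\le1$, since $\phi^{-1}\circ\tilde\phi$ is $C^1$-close to the identity. By part 2) of Lemma \ref{chain}, its action exceeds the minimum $W$ by $O(q^4\eta^2)$. Thus
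$$
L=W-\tilde W+O(q^4\eta^2).
$$
The function $W$ is constant, by rational integrability. The function $\tilde W$ is periodic, holomorphic and bounded for $|\im\theta|\le s-C\omega$. Its $q$-th Fourier coefficient is therefore $O(e^{-sq})=O(q^{-m/4}/\rho(q))$. The last term is covered by (\ref{negl}).
\proofend

We now evaluate this harmonic directly. Let $V(X)=(r/\tilde r-1)(\tilde\Xi(X))$. Parameterize the triangle of integration in the $j$-th term of the action by $(\theta_j+\tau_1t_j,\ \theta_j+\tau_2t_j)$, where $0\le\tau_1\le\tau_2\le1$, and put $\vt=\theta+\bigl(j+\frac{\tau_1+\tau_2}{2}\bigr)\omega$. By (\ref{K}),
\begin{equation} \label{L}
L(\theta)=\tilde\kappa\,\omega^3\sum_{j=0}^{q-1}\iint(\tau_2-\tau_1)\,\nu(\vt)\,V(X(\vt))\,d\tau_1d\tau_2 .
\end{equation}
Here $\nu$ and $X$ depend also on $j,\tau_1,\tau_2$, and $X=\tilde\Xi^{-1}(\cos\psi/\cos\delta)$ with $\psi=\tilde\phi(\vt)+O(\omega^2)$ and $\delta=O(\omega)$. By part 3) of Lemma \ref{chain}, these functions are periodic, real on the real axis, and holomorphic for $|\im\vt|\le s'=s-C\omega$. They satisfy
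$$
\nu=1+O(\omega^2),\qquad X(\vt)=\cos\vt+\omega^2\zeta(\vt),\qquad |\zeta|+|\zeta'|\le C .
$$

\begin{lemma} \label{test}
Let $\Lambda(f)=\int_0^{2\pi}\nu(\vt)f(X(\vt))e^{-iq\vt}d\vt$. Then, uniformly in $j,\tau_1,\tau_2$,
$$
|\Lambda(V)-\pi c_q|\le\left(\frac Cm+o(1)\right)\frac A{\rho(q)} .
$$
\end{lemma}

\proof Write $V=V_1+V_2$, where $V_1$ corresponds to $(r_q-\tilde r)/\tilde r$ and $V_2$ to $(r-r_q)/\tilde r$. Apply Lemma \ref{lin} to $Z=U_q-\tilde U$ in a strip of width $C_1/q$, and to $Z=U-\tilde U$ on the real axis. In both cases $\|Z\|_{C^1}\le CAq^2/\rho(2q/3)$. By (\ref{negl}), up to uniformly negligible errors,
\begin{align*}
V_1&=\sum_{2q/3\le k<q}c_k(Q_k+Y_k)&&\mbox{for real } |X|\le1+C\omega^2,\\
V_2&=\sum_{k\ge q}c_k(Q_k+Y_k)&&\mbox{for real } |X|\le1 .
\end{align*}

{\it The terms with $k<q$.} Move the contour to $\im\vt=-s'$. There $|\sin\vt|\ge s'$, and $s'/\omega\to\infty$. So $X(\vt)$ is the cosine of $\vt+O(\omega^2/|\sin\vt|)$, and by (\ref{Y}),
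$$
\nu\,(Q_k+Y_k)(X)=\cos k\vt+O\left(\frac{\omega\,e^{ks'}}{|\sin\vt|}\right).
$$
The cosine contributes nothing to $\Lambda$. The integral of $1/|\sin\vt|$ along the contour is $O(\log q)$. Hence
$$
|\Lambda(Q_k+Y_k)|\le C\,\frac{\log q}q\,e^{-(q-k)s}.
$$
Since $k^{-1}\log\rho(k)$ is non-increasing, $\rho(q)/\rho(k)\le\rho(q)^{(q-k)/q}$. By the definition of $s$, these terms contribute at most
$$
\frac{CA}{\rho(q)}\cdot\frac{\log q}{q}\sum_{l\ge1}\exp\left(-\frac{lm\log q}{4q}\right)\le\frac{CA}{m\rho(q)} .
$$

{\it The terms with $k\ge q$.} Here we stay on the real axis. Let $C_2$ be a large constant. The set $|\sin\vt|\le C_2\omega$ has length $O(1/q)$. By Lemma \ref{beyond}, it contributes at most $(C/m+o(1))A/\rho(q)$ to $\Lambda(V_2)$.

On the complementary set, $1-X^2\ge\frac12\sin^2\vt$ for all $X$ between $\cos\vt$ and $X(\vt)$. On $[-1,1]$ one has $|Q_k|\le1$ and $|Q_k'|\le k^2$, and the Chebyshev equation gives $|Q_k''|\le2k^2/(1-X^2)$. Therefore
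$$
\nu\,(Q_k+Y_k)(X)=\cos k\vt+\omega^2\zeta(\vt)\,Q_k'(\cos\vt)+O\left(\frac1q+\frac{\omega^4k^2}{\sin^2\vt}\right).
$$
The integral of the remainder over this set is $O(k^2/q^3)$. With an error of the same order, the first two terms may be integrated against $e^{-iq\vt}$ over the whole circle. The first gives $\pi$ if $k=q$ and zero otherwise. For the second, note that
$$
Q_k'(\cos\vt)=k\sum_{l=0}^{k-1}e^{i(k-1-2l)\vt},
$$
and that the sum of the moduli of the Fourier coefficients of $\zeta$ is bounded by a multiple of its $C^1$ norm. So the second term gives $O(\omega^2k)$, which is again $O(k^2/q^3)$. Finally,
$$
\sum_{k\ge q}|c_k|\frac{k^2}{q^3}\le\frac{A}{q\rho(q)}\sum_{k\ge q}\left(\frac qk\right)^{m-2}\le\frac A{\rho(q)}\left(\frac1q+\frac1{m-3}\right).
$$
The lemma follows.
\proofend

To finish the proof of Proposition \ref{est}, integrate (\ref{L}) against $e^{-iq\theta}=e^{-iq\vt}e^{\pi i(\tau_1+\tau_2)}$. The constant $\tilde\kappa$ is bounded away from zero, $q\omega^3=(2\pi)^3q^{-2}$, and
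$$
\iint(\tau_2-\tau_1)\,e^{\pi i(\tau_1+\tau_2)}d\tau_1d\tau_2=4\int_0^{1/2}\tau^2\cos2\pi\tau\,d\tau=-\frac1{\pi^2}\neq0 .
$$
Lemmas \ref{harm} and \ref{test} therefore give $\rho(q)|c_q|\le(C/m+o(1))A$. Choose $m>4C$, and then $q_0$ and $\sigma_0$. This proves the proposition and Theorem \ref{analytic}.

\section{Rigidity at a singular point} \label{corner}

\subsection{Jets of the invariant curves}

Let $\gamma$ be integrable. By Lemma \ref{rat} and Theorem \ref{analytic}, it is analytic, and the curves $\Gamma_q$ of the lower right arc exist for large $q$. Move the origin to the lowest point $O$ of the oval. Rescaling $y$ preserves the law (\ref{refl}), so we may assume that $\gamma$ is given near $O$ by $y=x^2/4+O(x^3)$. The point with slope $u$ then has $x=2u+O(u^2)$ and $y=u^2+O(u^3)$.

Near $\alpha=0$, write the lines of $\Gamma_q$ as
$$
y=a^2\,(x+P_q(a)),
$$
and write the map $T$ on $\Gamma_q$ as $a\mapsto b=b_q(a)$. By Lemma \ref{chain}, the function $b_q(a)-a$ and each of its derivatives are $O(1/q)$, and $\ell=b_q(0)$ is comparable to $1/q$. At the impact point, where $u=ab$, one has $P_q=-x+b^2y/u^2$. This is a smooth function of $(a,b)$. Hence each derivative of $P_q$ is bounded uniformly in $q$, and $P_q(0)=\ell^2$.

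Time reversal changes the sign of $a$. It takes periodic chains to periodic chains, so it preserves $\Gamma_q$. Thus $P_q$ is even:
$$
P_q(a)=\ell^2+\ell_1a^2+O(a^4).
$$
We shall compute $\ell_1=\ell_1(q)$ in two ways.

\begin{proposition} \label{quad}
There is a polynomial $R$ of degree at most two, independent of $q$, such that $\ell_1=R(\ell^2)$ for all large $q$.
\end{proposition}

\proof Take $q$ so large that the lines near $\Gamma_q$, with any speed, lie in ${\cal U}$. For $E>0$, the restriction of $F$ to the level $H=E$ is a $T$-invariant function $F_E$ near $\Gamma_q$, away from $\alpha=0,\pi$.

We claim that $F_E$ is constant on the part $0<\alpha<\pi$ of $\Gamma_q$. The map $T^q$ fixes $\Gamma_q$ pointwise and preserves area, so $DT^q-{\rm Id}$ is nilpotent along $\Gamma_q$. It is not zero, since otherwise a variation of $p_0$ would give a null vector of the Hessian in Lemma \ref{chain}. Hence its image is the tangent line to $\Gamma_q$. At each point whose orbit avoids $\pi\Z$, invariance shows that $dF_E$ vanishes on this image. Only finitely many points are excluded, and the claim follows.

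Put $G(v_1,v_2,y)=F((0,y),(v_1,v_2))$. For $1\le t\le2$ and small $E$, the line of $\Gamma_q$ with $a=\sqrt E/t$ carries the vector $(t,E/t)$ of energy $E$ and meets the $y$-axis inside $\Omega$. Therefore
$$
G\left(t,\ \frac Et,\ \frac{E\ell^2}{t^2}+\frac{E^2\ell_1}{t^4}+O(E^3)\right)
$$
does not depend on $t$. Expand it to second order in $E$, denoting by $G_i$ the partial derivatives at $(t,0,0)$. Each coefficient is independent of $t$.

Order zero gives $G_1=0$. The coefficient of $E$ is $G_2/t+G_3\ell^2/t^2$. Since $\ell$ takes more than one value, $G_3=Kt^2$ for a constant $K$. At $(O,(t,0))$ one also has $\partial F/\partial x=0$, by invariance under free motion. So $dF=G_2\,dv_2+G_3\,dy$ there, while $dH=t\,dv_2$. Independence means that $K\neq0$.

The coefficient of $E^2$ is
$$
\frac{K\ell_1}{t^2}+\frac{G_{22}}{2t^2}+\frac{G_{23}}{t^3}\,\ell^2+\frac{G_{33}}{2t^4}\,\ell^4 .
$$
Equate its values at $t=1$ and $t=2$, and solve for $\ell_1$.
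\proofend

\subsection{Comparison with the osculating conic}

The tangent to $\gamma$ with slope $u$ is $y=ux+c(u)$, where $c(u)=-u^2+O(u^3)$. Consider
$$
\Phi(m,c)=c+m^2+\lambda mc+\mu c^2,\qquad \Delta(u)=\Phi(u,c(u)),
$$
and choose $\lambda$, and then $\mu$, so that $\Delta(u)=O(u^5)$. The equation $\Phi=0$ describes the tangents to the osculating conic at $O$.

\begin{proposition} \label{defect}
Suppose that $\Delta(u)=\eps u^{k+1}+O(u^{k+2})$ with $\eps\neq0$ and $k\ge4$. Then there is $d_k\neq0$ such that, as $q\to\infty$,
$$
\ell_1+1+\lambda\ell^2+\mu\ell^4=(\eps d_k+o(1))\,\ell^{2k-2}.
$$
\end{proposition}

\proof We follow the integral $\Phi/m$ of Example \ref{ell} along $\Gamma_q$. There it equals
$$
f_q(a)=P_q+a^2(1+\lambda P_q+\mu P_q^2).
$$
The derivatives of $f_q$ are bounded uniformly in $q$, and the left side of the required formula is $f_q''(0)/2$.

The pencil of lines through the point of $\gamma$ with slope $u$ is the tangent line to the curve $(u,c(u))$ in the $(m,c)$-plane. On this pencil,
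$$
\Phi=\Delta(u)+\Delta'(u)(m-u)+{\rm const}\cdot(m-u)^2 .
$$
The only part of $\Phi/m$ that changes under $m\mapsto u^2/m$ is $(\Delta-u\Delta')/m$. So, with $b=b_q(a)$ and $u=ab$,
\begin{align}
f_q(b)-f_q(a)&=(\Delta-u\Delta')\left(\frac1{b^2}-\frac1{a^2}\right)\nonumber\\
&=k\eps\,(b^2-a^2)(ab)^{k-1}(1+O(ab)). \label{jump}
\end{align}

Now zoom in by setting
$$
\hat f_q(z)=\ell^{-2k}\bigl(f_q(\ell z)-f_q(0)\bigr),\qquad \hat b_q(z)=b_q(\ell z)/\ell .
$$
All limits below are uniform on bounded intervals. One has $\hat b_q(z)\to z+1$, and (\ref{jump}) gives
$$
\hat f_q(\hat b_q(z))-\hat f_q(z)\to\eps\,\Pi'(z+\tfrac12),\qquad \Pi(z)=(z^2-\tfrac14)^k .
$$
The derivative of $\hat f_q$ of order $2k+1$ is $O(\ell)$. So the same limit holds with $\hat f_q$ replaced by its Taylor polynomial of degree $2k$ at zero.

Consider the finite-dimensional space of polynomials of degree at most $2k$ that vanish at zero. On it, the operators $f\mapsto f\circ\hat b_q-f$ converge to the injective operator $f\mapsto f(z+1)-f(z)$. Hence the Taylor polynomials converge to a polynomial $f$ with
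$$
f(z+\tfrac12)-f(z-\tfrac12)=\eps\,\Pi'(z).
$$
Up to an additive constant, the polynomial solution of this equation is
$$
f(z)=\frac{\pi\eps}2\int_{-\infty}^{\infty}\frac{\Pi(z+it)}{\cosh^2\pi t}\,dt .
$$
To see this, replace $\Pi(z)$ by $e^{\tau z}$, use the formula
$$
\frac\pi2\int_{-\infty}^{\infty}\frac{e^{i\tau t}\,dt}{\cosh^2\pi t}=\frac{\tau}{2\sinh(\tau/2)},
$$
and expand in powers of $\tau$.

Since $\Pi(it)=(-1)^k(t^2+\frac14)^k$, we find that $f''(0)=2\eps d_k$, where
$$
d_k=(-1)^{k+1}\,\frac\pi4\int_{-\infty}^{\infty}\frac{\bigl((t^2+\frac14)^k\bigr)''}{\cosh^2\pi t}\,dt .
$$
The integrand is positive, so $d_k\neq0$. Finally, $f_q''(0)=\ell^{2k-2}\hat f_q''(0)$ and $\hat f_q''(0)\to f''(0)$.
\proofend

\subsection{End of the proof}

We can now prove Theorem \ref{main}. Suppose that the Taylor series of $\Delta$ is not zero. By Propositions \ref{quad} and \ref{defect}, a fixed polynomial of degree at most two in $\ell^2$ is asymptotic, along a sequence $\ell\to0$, to a non-zero multiple of $(\ell^2)^{k-1}$. This is impossible, since $k-1\ge3$.

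So the Taylor series of $\Delta$ vanishes. The oval is analytic, hence $\Delta\equiv0$. Thus the dual curve of $\gamma$ lies on the conic $\Phi=0$, and $\gamma$ coincides near $O$ with a conic. By analyticity, the whole oval lies on this conic, and it is an ellipse. \proofend

The second derivatives of $F$ were used only at the light-like tangent vectors at one singular point, in Proposition \ref{quad}. Everything else follows from rational integrability.

\begin{problem} \label{prob}
{\rm Is an oval with four rationally integrable arcs an ellipse? By Theorem \ref{analytic} and Proposition \ref{defect}, it would suffice to derive the conclusion of Proposition \ref{quad} without the integral.}
\end{problem}

\end{document}
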